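\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\title[Blow-up for the Landau--Coulomb equation]{Sharp amplification and finite-time blow-up for the Landau--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Landau equation with Coulomb interactions in three dimensions. By the maximum principle, a solution with $f_{in}\le 1$ satisfies $f\le 1/(1-t)$. We prove that this bound is optimal. First, smooth, compactly supported data come arbitrarily close to it at any given time $T<1$. Next, we construct smooth, bounded data with finite mass and bounded velocities for which $\|f(t)\|_{L^\infty}=1/(1-t)$ exactly. This solution blows up at $t=1$, although its mass, energy, and entropy densities stay uniformly small. Finally, amplification by an arbitrarily large factor occurs even on top of a Maxwellian. The blow-up data are not uniformly smooth and the singularity forms at spatial infinity, so the blow-up problem for Schwartz data remains open. The mechanism is a form of evaporative cooling driven by fast, dilute pulses of the gas itself, and the proof uses only the comparison principle.
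\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Landau equation}
This paper concerns the Landau equation with Coulomb interactions,
\begin{equation}\label{e:landau}
\partial_t f+v\cdot\nabla_x f=\tr\big(\bar a[f]D_v^2f\big)+f^2,\qquad x,v\in\R^3,
\end{equation}
for a density $f(t,x,v)\ge0$ with initial value $f_{in}$. The diffusion matrix is
\[
\bar a[f](t,x,v)=\frac1{8\pi}\int_{\R^3}\frac{\Pi(v-w)}{|v-w|}f(t,x,w)\dd w,\qquad \Pi(z)=I-\frac{z\otimes z}{|z|^2}.
\]
The equation is invariant under translations in $x$ and under the scalings
\begin{equation}\label{e:scaling}
f(t,x,v)\mapsto \alpha f(\alpha t,\alpha\theta x,\theta v),\qquad \alpha,\theta>0.
\end{equation}
We write $\vv=(1+|v|^2)^{1/2}$. By a \emph{solution} on $[0,T)$ we mean a continuous $f\ge0$ on $[0,T)\times\R^6$ that is smooth and satisfies \eqref{e:landau} for $t>0$, and such that $\vv^kf$ is bounded on $[0,T']\times\R^6$ for all $k$ and all $T'<T$. We use one result from the literature. Its existence part is due to Henderson, Snelson, and Tarfulea \cite{HST2}, and its continuation part to Golding, Henderson, and Silvestre \cite{GH,GHS}.

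\begin{theorem}[\cite{HST2,GH,GHS}]\label{t:known}
Let $f_{in}\ge0$ be continuous and not identically zero, with $\vv^kf_{in}$ bounded for every $k$. Then \eqref{e:landau} has a solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $f$ is unbounded on $[0,T_*)\times\R^6$.
\end{theorem}

The diffusion term is nonpositive at a maximum of $f$, so
\begin{equation}\label{e:riccati}
f_{in}\le1\quad\Longrightarrow\quad T_*\ge1\quad\text{and}\quad \|f(t)\|_{L^\infty}\le\frac1{1-t}\ \text{ for }t<1.
\end{equation}
In view of Theorem \ref{t:known}, the global regularity problem asks whether \eqref{e:riccati} can be replaced by a bound that stays finite. The estimate ignores the diffusion entirely, and for $x$-independent solutions it is very pessimistic: Guillen and Silvestre \cite{GS} proved that these never blow up.

For $x$-dependent solutions, much work has aimed at bounding $f$ by the mass, energy, and entropy densities,
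\[
M(t,x)=\int f\dd v,\qquad E(t,x)=\int|v|^2f\dd v,\qquad H(t,x)=\int f\log f\dd v.
\]
For moderately soft potentials and well-distributed data, Henderson, Snelson, and Tarfulea \cite{HST1} showed that upper bounds on $M$ and $E$ prevent blow-up. In the Coulomb case they had to assume that $f$ is bounded as well. The present paper shows that for the inhomogeneous equation, \eqref{e:riccati} cannot be improved at all, even when these densities are small.

\subsection{Main results}
Our first theorem concerns smooth, compactly supported data.

\begin{theorem}\label{t:amplify}
Let $0<T<1$ and $\eps>0$. There is $f_{in}\in C_c^\infty(\R^6)$, with $0\le f_{in}\le1$ and support in $\{|x|,|v|\le\eps\}$, such that every solution on $[0,1)$ with this initial value satisfies
\[
f(T,0,0)\ge\frac1{1-T}-\eps\qquad\text{and}\qquad\sup_{t\le T,\,x}\int\big(1+|v|^2+|\log f|\big)f\dd v\le\eps .
\]
The same holds for $x\in\mathbb T^3$.
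\end{theorem}

Thus no function of the weighted sup norms of $f_{in}$, and of upper bounds for $M$, $E$, and $H$, controls $\|f\|_{L^\infty}$ up to the time $1/\|f_{in}\|_{L^\infty}$. By \eqref{e:scaling}, the theorem also shows that the vacuum is unstable in every weighted sup norm. Indeed, for any $\alpha,\Gamma>0$ there is a smooth $f_{in}\le\alpha$, supported in the unit ball of $\R^6$, whose solution exceeds $\Gamma$.

Our second theorem gives a solution that blows up, at the earliest time and with the exact profile that \eqref{e:riccati} allows.

\begin{theorem}\label{t:blowup}
For every $\eps>0$ there is $f_{in}\in C^\infty(\R^6)$, with $0\le f_{in}\le1$ and support in $\{|v|\le1\}$, that belongs to $L^1(\R^6)$ and to $H^s(\R^6)$ for all $s<3$, and has the following property. Every solution on $[0,1)$ with this initial value satisfies
\[
\|f(t)\|_{L^\infty(\R^6)}=\frac1{1-t}\qquad\text{for all }0\le t<1.
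\]
In particular, $T_*=1$. Moreover,
\[
\sup_{t<1,\,x}\int\big(1+|v|^2+|\log f|\big)f\dd v\le\eps,\qquad \sup_{t<1,\,x}\|f(t,x,\cdot)\|_{L^p(\R^3)}<\infty\quad\text{for all }p<\infty,
\]
and $f$ is bounded on $[0,1)\times B_R\times\R^3$ for every $R$.
\end{theorem}

To our knowledge, this is the first solution of \eqref{e:landau} that starts from bounded data and becomes unbounded. It shows that, in the class of Theorem \ref{t:known}, the $L^\infty$ norm cannot be removed from the continuation criterion. It cannot be weakened to an $L^\infty_{t,x}L^p_v$ norm with $p<\infty$ either.

These two constructions use regions that are nearly empty. Our last theorem shows that a lower bound on the mass density does not restore a linear estimate. Let $\cM(v)=e^{-|v|^2/2}$.

\begin{theorem}\label{t:maxwell}
Let $1\le p<3/2$, $\Gamma>1$, and $\eps>0$. There are a nonnegative $h\in C_c^\infty(\R^6)$ and a time $T<1/\|\cM+h\|_{L^\infty}$ such that the solution with $f_{in}=\cM+h$ satisfies
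\[
\|f(T)\|_{L^\infty}\ge\Gamma\|f_{in}\|_{L^\infty}\qquad\text{and}\qquad\sup_{t\le T,\,x}\big\|\vv^2(f-\cM)(t,x,\cdot)\big\|_{L^1\cap L^p(\R^3)}\le\eps .
\]
\end{theorem}

We should be clear about what is not proved. The data in Theorem \ref{t:blowup} are not uniformly continuous, nor are they well-distributed in the sense of \cite{HST1}, and the points where $f$ is large leave every bounded set as $t\to1$. In Theorem \ref{t:maxwell}, $\|f_{in}\|_{L^\infty}$ grows with $\Gamma$. We therefore do not decide whether blow-up occurs for Schwartz data, or for data with a uniform lower bound. Our results do show that a proof of regularity in those classes must use more than the size of $f_{in}$ and upper bounds on the hydrodynamic quantities.

\subsection{Related work}
Global solutions are known near a Maxwellian \cite{Guo}, and near the vacuum for moderately soft potentials \cite{Luk}. Conditional regularity under hydrodynamic bounds was developed in \cite{GIMV,CSS,HS,HST1}. For Coulomb interactions, Snelson and Solomon \cite{SS} lowered the additional $L^\infty$ hypothesis to an $L^p_v$ bound with $p>3/2$. By Theorem \ref{t:blowup}, a criterion of that type needs some uniform lower bound or uniform regularity of the data. For the Landau--Fermi--Dirac equation, where the exclusion principle bounds $f$, Golding and Henderson \cite{GH2} obtained global smooth solutions.

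The closest blow-up result is that of Bedrossian, Chen, Gualdani, Ji, Vicol, and Yang \cite{BCGJVY}. They lift an implosion of the compressible Euler equations to the Landau equation with very hard potentials $\gamma\in(\sqrt3,2]$; the Coulomb case is $\gamma=-3$. Their data are uniformly smooth and their singularity forms at a point. In their solution the mass density blows up and $f$ stays bounded, which is the opposite of Theorem \ref{t:blowup}. That scenario is impossible for \eqref{e:landau}, by \cite{GH,GHS}, where it is suggested that any Coulomb singularity should be kinetic rather than hydrodynamic. Homoenergetic solutions, whose bulk velocity is linear in $x$, can develop hydrodynamic singularities for all potentials \cite{CGN}. Chen \cite{Chen} proved blow-up for a perturbed homogeneous equation, and certain self-similar singularities are excluded in \cite{BGS}.

Several ideas below have precedents. The barrier inequality \eqref{e:key} and its use in Lemma \ref{l:propagate} come from \cite{GHS}; we prove the version we need. The persistence of Coulomb collisions in a dispersing gas is studied in \cite{CL,Li}. Focusing data produce large solutions of the Vlasov--Poisson system in \cite{RT,BCP}. Passing from norm inflation to a single bad solution by placing examples far apart is familiar from \cite{BL}. Evaporative cooling is a standard technique in atomic physics \cite{Hess}.

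\subsection{Proof ideas}
Suppose $f(t,x,\cdot)$ equals a constant $A$ on a ball in velocity space and is negligible outside it. For a short time the diffusion is not felt at the center of the ball, and the value there follows $\dot A=A^2$. By \eqref{e:scaling}, this time is a fixed fraction of $1/A$, \emph{however small the ball is}. Afterwards the profile becomes round and the growth slows. To sustain the growth, we cut a new and much smaller flat profile out of the top of the old one, and repeat.

The cut is made in $x$. If all the gas outside a tiny ball $\{|x|\lesssim\ell\}$ is removed at time $s=0$, what remains streams like $A\mathbf 1_{\{|x-sv|\lesssim\ell\}}$. At each later time this is a flat profile in $v$, of radius $\ell/s$ and height $A$.

The gas is removed by heating it. The initial data contain pulses of amplitude $U^{-1}$ and speed $U\gg1$, which start far away and focus near the origin at prescribed times. They are too dilute to be deflected. At its focus, a pulse produces a diffusion coefficient of size $U$ for a time $U^{-1}$, and so acts on the rest of the gas as an instantaneous heat flow in $v$. We choose every particle in the pulse to miss the tiny ball. Since \eqref{e:landau} is local in $x$, the ball is spared.

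Each step is justified by explicit sub- and supersolutions. The estimates therefore hold for every solution, and no uniqueness theorem is needed.

\subsection{Organization of the paper}
Section \ref{s:prelim} collects the comparison estimates. Section \ref{s:amplify} carries out the construction just described. Section \ref{s:app} derives Theorems \ref{t:amplify}--\ref{t:maxwell} from it.

\section{Preliminaries}\label{s:prelim}

Given a solution $f$, let
\[
\cL=\partial_t+v\cdot\nabla_x-\tr\big(\bar a[f]D_v^2\,\cdot\,\big),\qquad\text{so that}\qquad\cL f=f^2.
\]
Note that $|\bar a[h]|\le\tr\bar a[|h|]=(4\pi|\cdot|)^{-1}*|h|$. In this section $\cO\subset\R^3$ is open, $[t_0,t_1]\subset[0,1]$ lies in the interval of existence of $f$, and $Q=[t_0,t_1]\times\overline\cO\times\R^3$. The \emph{boundary} of $Q$ means the part where $t=t_0$ or $x\in\partial\cO$. Both $f$ and $\bar a[f]$ are bounded on $Q$.

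\begin{lemma}\label{l:comparison}
Let $u$ be continuous and bounded above on $Q$, and smooth off the boundary. Suppose that $u\le0$ on the boundary, and that for some $C\ge0$ we have $\cL u\le Cu$ at all other points where $u>0$. Then $u\le0$ in $Q$.
\end{lemma}

\begin{proof}
For large $C'$, the function $\varrho=e^{C't}(1+|x|^2+|v|^2)$ satisfies $\cL\varrho\ge0$. If $e^{-(C+1)t}u-\eta\varrho$ were positive somewhere for some $\eta>0$, it would have a positive maximum off the boundary. There $u>0$, so $\cL$ of this function would be negative, which is impossible at such a maximum.
\end{proof}

We say that $g$ is a \emph{supersolution} if $\cL g\ge fg$, and a \emph{subsolution} if $\cL g\le fg$. By Lemma \ref{l:comparison}, a nonnegative supersolution that lies above $f$ on the boundary lies above $f$ in $Q$, and likewise for bounded subsolutions. The lemma also gives the local form of \eqref{e:riccati}:
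\begin{equation}\label{e:localriccati}
f\le A\text{ on the boundary of }Q\quad\Longrightarrow\quad f\le\frac A{1-A(t-t_0)}\ \text{ in $Q$, while }A(t-t_0)<1.
\end{equation}

Our barriers are built from the weights
\begin{equation}\label{e:weight}
\Theta=\Big(1+\frac{|x-(t-t_*)v|^2}{L^2}+\frac{|v|^2}{V^2}\Big)^{-m/2},\qquad \lambda(t)^{-2}=\frac{(t-t_*)^2}{L^2}+\frac1{V^2},
\end{equation}
where $t_*\in\R$, $L\in(0,\infty]$, $V>0$, and $m>2$. They satisfy $(\partial_t+v\cdot\nabla_x)\Theta=0$.

\begin{lemma}\label{l:weights}
Let $c=1+\lambda^2|x|^2/(LV)^2$. With constants that depend only on $m$,
\begin{equation}\label{e:weightbounds}
|D_v^2\Theta|\le C\lambda^{-2}\Theta,\qquad\tr\bar a[\Theta]\le C\lambda^2c^{1-m/2},\qquad\int\frac{\Theta(t,x,w)}{|v-w|^2}\dd w\le C\lambda .
\end{equation}
If $g\ge0$ and $0\le h\le g+B\Theta$ at some $(t,x)$ for all velocities, then at that $(t,x)$,
\begin{equation}\label{e:key}
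\tr\big(\bar a[h]D_v^2\Theta\big)\le C\big(B\Theta+\lambda^{-2}\tr\bar a[g]\big)\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives $\Theta=(c+|v-v_0|^2/\lambda^2)^{-m/2}$ for some $v_0=v_0(t,x)$, and \eqref{e:weightbounds} follows by scaling. For \eqref{e:key}, write the left side as $\int k(v,w)h(w)\dd w$ and bound it by $\int k_+(g+B\Theta)\dd w$. The term with $g$ is handled by \eqref{e:weightbounds}. The bound $\int k_+\Theta\dd w\le C\Theta(v)^2$ is invariant under translating and dilating $v$ and multiplying $\Theta$ by a constant, so we may assume $\Theta=\vv^{-m}$. Since $\Pi(v-w)v=\Pi(v-w)w$,
\[
k(v,w)=\frac{m\vv^{-m-4}}{8\pi|v-w|}\Big((m+2)|\Pi(v-w)w|^2-2\vv^2\Big).
\]
This is nonpositive if $(m+2)|w|^2\le2\vv^2$, and it is always at most $C\vv^{-m-2}/|v-w|$. The integral of $\langle w\rangle^{-m}/|v-w|$ over $\{(m+2)|w|^2>2\vv^2\}$ is at most $C\vv^{2-m}$, which proves the bound.
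\end{proof}

The point of the next lemma is that the growth rate does not depend on $B_0$.

\begin{lemma}\label{l:propagate}
Suppose $f\le\Lambda$ in $Q$. Let $g\ge0$ be a supersolution with $\tr\bar a[g]\le\mu(t)$ in $Q$, where $\mu$ is continuous. If $f\le g+B_0\Theta$ on the boundary of $Q$, then
\[
f\le g+B(t)\Theta\ \text{ in }Q,\qquad B(t)=B_0\exp\Big(C_m\int_{t_0}^t\big(\Lambda+\lambda^{-2}\mu\big)\Big).
\]
\end{lemma}

\begin{proof}
Suppose the conclusion holds up to some time $t'$. Since $f$ and $\bar a[f]$ are bounded, $e^{K't}\Theta$ is a supersolution for some finite $K'$. Hence $f\le g+2B\Theta$ up to time $t'+(\log2)/K'$. On this longer interval, \eqref{e:key} shows that $u=f-g-B\Theta$ satisfies
\[
\cL u\le fu+B\Theta\big[f+C(2B\Theta+\lambda^{-2}\mu)-B'/B\big].
\]
Where $u>0$ we have $B\Theta<f\le\Lambda$, so the bracket is nonpositive if $C_m$ is large. Lemma \ref{l:comparison} gives $u\le0$ on the longer interval. Finitely many such steps reach $t_1$.
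\end{proof}

Finally, $f$ stays small far from its initial support.

\begin{lemma}\label{l:isolate}
Let $t_0=0$, $\eta\in[0,1]$, and $V\ge1$. Suppose that $f\le\Lambda$ in $Q$, that $f_{in}\le\mathbf 1_{\{|v|\le V\}}$ for $x\in\overline\cO$, and that $f\le\eta\vv^{-10}$ for $x\in\partial\cO$. If $x_0\in\cO$ and $f_{in}$ vanishes for $|x-x_0|<d$, then
\[
f(t,x_0,v)\le C(\Lambda,V)\,(\eta+d^{-1})\vv^{-10}\qquad\text{for }t\le t_1.
\]
\end{lemma}

\begin{proof}
Lemma \ref{l:propagate} with $g=0$ and $\Theta=\vv^{-10}$ gives $\tr\bar a[f]\le C(\Lambda,V)$ in $Q$. So for $K'=K'(\Lambda,V)$ large,
\[
e^{K't}\Big(\eta\vv^{-10}+\langle V\rangle^{11}d^{-1}\langle x-x_0-tv\rangle\vv^{-11}\Big)
\]
is a supersolution. It lies above $f$ on the boundary. Evaluate it at $x=x_0$.
\end{proof}

\section{Amplification}\label{s:amplify}

The three theorems all follow from the next proposition. It is stated locally in $x$, and it allows a faint background with an arbitrarily wide range of velocities. For $Z\ge1$, set
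\[
\Omega_0(v)=Z^{-2}\langle v/Z\rangle^{-10}.
\]

\begin{proposition}\label{p:main}
Let $0<T<1$ and $0<\eps<1$. There are $\varphi\in C_c^\infty(\R^6)$ with $0\le\varphi<1$, and constants $\eps_0,R_0,K_0>0$, with the following property. Let $Z\ge1$, and let $\cO$ be either $\R^3$ or a ball $B_R$ with $R\ge R_0$. Let $f$ be a solution on $[0,1)$ with $f_{in}\le1$ such that
\[
0\le f_{in}-\varphi\le\eps_0\Omega_0\ \text{ for }x\in\overline\cO,\qquad f\le\eps_0\Omega_0\ \text{ for }x\in\partial\cO,\ t\le T.
\]
Then
\[
\frac1{f(T,0,0)}\le1-T+\eps,\qquad\text{and}\qquad f\le K_0\big(\vv^{-10}+\Omega_0\big)\ \text{ on }[0,T]\times\cO\times\R^3 .
\]
\end{proposition}

We first define $\varphi$. We then show that the pulses travel freely (Lemma \ref{l:free}), that each one cuts the gas down to a small ball (Lemma \ref{l:cut}), and that the remainder grows at the Riccati rate (Lemma \ref{l:gain}).

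\subsection{The initial data}
Let $\Lambda=1/(1-T)$, so that $f\le\Lambda$ up to time $T$. In this section $C$ denotes universal constants. We also fix a large universal constant $C_0\ge1$; none of the constants $C$ will depend on it. Choose an integer $N$ such that $\tau=T/N$ satisfies $C_0\Lambda^2\tau\le\eps/8$. Set
\[
A_0=\frac1{1+\eps/2},\qquad A_{n+1}=\frac{A_n}{1-A_n\tau}\big(1-C_0\Lambda^2\tau^2\big).
\]
By induction, $1/A_n\le 2$ and $1/A_n-\tau\le1/A_{n+1}\le1/A_n-\tau+4C_0\Lambda^2\tau^2$. Hence
\begin{equation}\label{e:An}
A_n\le\Lambda\quad(0\le n\le N),\qquad 1/A_N\le1-T+\eps .
\end{equation}
Starting from $r_0=1$, define recursively, for $0\le n<N$,
\begin{equation}\label{e:parameters}
B_n=C_0e^{C_0(\Lambda+\sum_{j<n}\kappa_j)},\quad\ell_n=\min\big\{r_n^4\tau^2,(C_0B_n)^{-2}\big\},\quad\kappa_n=\ell_n^{-4},\quad r_{n+1}=\ell_n\tau .
\end{equation}
Note that $\ell_n\le r_n/64\le1/64$. Fix $\phi_n\in C_c^\infty((3\ell_n,2))$ with $0\le\phi_n\le1$ and $\phi_n=1$ on $[4\ell_n,1]$. Fix also nonnegative $\chi\in C_c^\infty((-1,1))$ and $\psi\in C_c^\infty((1,2))$, once and for all, with $\int\chi=1$ and $\int\psi=2$.

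The last parameter is the speed $U$, which is taken large in terms of everything chosen so far. Below, $K$ denotes constants that may depend on those earlier choices but not on $U$, $Z$, $\cO$, or $f$. Let $\delta=U^{-1/2}$ and $t_n=n\tau+\delta$. The $n$th pulse is
\[
p_n(t,x,v)=\frac{\kappa_n}U\,\psi\Big(\frac{|v|}U\Big)\,\chi(y\cdot\hat v)\,\phi_n\big(|y\times\hat v|\big),\qquad y=x-(t-t_n)v,\quad\hat v=\frac v{|v|}.
\]
It solves the free transport equation. On its support, $U\le|v|\le2U$ and $|y|\le3$. Since $y\times\hat v=x\times\hat v$,
\begin{equation}\label{e:hole}
p_n(t,x,v)=0\qquad\text{whenever }|x|\le3\ell_n .
\end{equation}
Let $P=\sum_{n<N}p_n$. Choose $f_0\in C_c^\infty$ with $0\le f_0\le A_0$, equal to $A_0$ for $|x|,|v|\le1$ and supported in $\{|x|,|v|\le2\}$. We define
\[
\varphi=f_0+P(0),\qquad\eps_0=1/U,\qquad R_0=2U+4.
\]
For large $U$ we have $0\le\varphi<1$. Also $P=0$ for $x\in\partial\cO$ and $t\le1$. From now on $f$ is as in Proposition \ref{p:main}, and all comparisons take place in $[0,T]\times\overline\cO\times\R^3$.

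\subsection{The pulses travel freely}
We use the following weights, all of the form \eqref{e:weight}:
\[
\omega=\big(1+|x-tv|^2+|v|^2\big)^{-5},\qquad\omega_n=\big(1+|x-(t-t_n)v|^2+|v|^2/U^2\big)^{-5}.
\]
For $t\le1$, $\omega$ is comparable to $W=(1+|x|^2+|v|^2)^{-5}$. The scale attached to $\omega_n$ is given by $\lambda_n^{-2}=(t-t_n)^2+U^{-2}\le2$. Set
\[
\Omega=\Omega_0+U^{-1}\sum_n\omega_n,\qquad\gamma_n=\lambda_n^2/U,\qquad\gamma=\sum_n\gamma_n .
\]
Then $p_n\le C\kappa_nU^{-1}\omega_n$, and $\tr\bar a[U^{-1}\omega_n]\le C\gamma_n$, and $\tr\bar a[\Omega_0]\le C$. Moreover,
\begin{equation}\label{e:gamma}
\gamma_n\le U,\qquad\int_\R\gamma_n\dd t=\pi,\qquad\int_{|t-t_n|\ge\delta}\gamma_n\dd t\le2\delta .
\end{equation}
Finally, for suitable universal constants, let
\[
\mu(t)=C\sum_n\kappa_n\gamma_n(t)+\delta,\qquad B(t)=C\exp\Big(C\int_0^t(\Lambda+\mu)\Big).
\]
By \eqref{e:gamma}, $B\le K$. The pulses with $j\ge n$ contribute only $K\delta$ to $\int_0^{n\tau}\mu$. So if $C_0$ and then $U$ are large,
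\begin{equation}\label{e:Bn}
B(n\tau)\,\omega\le B_nW .
\end{equation}

\begin{lemma}\label{l:free}
For large $U$ there is a function $\zeta(t)$, with $1/U\le\zeta\le K/U$, such that $P^+=P+\zeta\Omega$ is a supersolution, $\tr\bar a[P^+]\le\mu$, and
\begin{equation}\label{e:sandwich}
P-\zeta\Omega\le f\le P^++B\omega .
\end{equation}
\end{lemma}

Since $P^+\ge\eps_0\Omega_0$, we have $f\le P^+$ for $x\in\partial\cO$. The lateral boundary condition therefore holds automatically for every upper barrier below.

\begin{proof}
Let $\zeta(t)=U^{-1}\exp\big(K_1\int_0^t(1+\gamma)\big)$, with $K_1$ to be chosen. For $U$ large in terms of $K_1$, we have $\zeta\le1$ and $\tr\bar a[P^+]\le\mu$. Suppose that on some interval $[0,t']$,
\begin{equation}\label{e:bootstrap}
f\le P+2\zeta\Omega+2B\omega .
\end{equation}
The constants $K$ in Step 1 do not depend on $K_1$.

\smallskip\noindent\emph{Step 1: Errors.} By \eqref{e:bootstrap}, $\tr\bar a[f]\le K(1+\gamma)$. Hence
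\begin{equation}\label{e:LOmega}
|\cL\Omega|+f\Omega\le K(1+\gamma)\Omega,\qquad|\cL\omega|+f\omega\le K(1+\gamma)\omega .
\end{equation}
Next we work on the support of $p_n$, where $|v|\ge U$ and $|x|\ge U|t-t_n|-3$. There $f\le K\zeta$, and we claim that $\lambda_n^{-2}\tr\bar a[f]\le K\zeta$. We check this for each term in \eqref{e:bootstrap}. First,
\[
\tr\bar a[\omega]\le C/\vv\le C/U,\qquad\tr\bar a[\zeta\Omega_0]\le C\zeta,\qquad\lambda_n^{-2}\tr\bar a[U^{-1}\omega_n]\le C/U .
\]
For $j\ne n$, \eqref{e:weightbounds} gives $\tr\bar a[\omega_j]\le C\min\{\lambda_j^2,U^2/|x|^2\}$. Either $|t-t_j|\ge\tau/2$, or else $|t-t_n|\ge\tau/2$ and so $|x|\ge U\tau/4$. In both cases $\tr\bar a[U^{-1}\omega_j]\le K/U$. This proves the claim. Since $|D_v^2p_n|\le K\lambda_n^{-2}U^{-1}\omega_n$, we obtain
\[
|\cL P|+fP\le K\zeta\Omega .
\]

\smallskip\noindent\emph{Step 2: Comparison.} Choose $K_1$ larger than the sum of the constants in Step 1. Then on $[0,t']$, $P^+$ is a supersolution and $P-\zeta\Omega$ is a subsolution. At $t=0$ we have $P\le f\le P^++C\omega$, and $P=0$ for $x\in\partial\cO$. Lemma \ref{l:comparison}, and Lemma \ref{l:propagate} with $g=P^+$ and $\Theta=\omega$, give \eqref{e:sandwich} on $[0,t']$.

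\smallskip\noindent\emph{Step 3: Continuation.} The functions $f$ and $\bar a[f]$ are bounded on $[0,T]$, and $\zeta\ge1/U$. So there is a finite $K'$, depending on $f$ and $U$ but not on $t'$, such that
\[
P+e^{K'(t-t')}\big(\zeta(t')\Omega+B(t')\omega\big)
\]
is a supersolution for $t\ge t'$. Thus \eqref{e:sandwich} at time $t'$ implies \eqref{e:bootstrap} up to time $t'+(\log2)/K'$. Starting from $t'=0$, finitely many steps reach $T$.
\end{proof}

\subsection{The effect of one pulse}
Fix $n$. In this subsection and the next we write $\ell=\ell_n$, $\kappa=\kappa_n$, and $s=t-t_n$. The interval $n\tau\le t\le(n+1)\tau$ is then $-\delta\le s\le\tau-\delta$.

\begin{lemma}\label{l:cut}
For large $U$ and $x\in\cO$,
\[
\tr\bar a[f]\le\begin{cases}K&\text{if }|s|\le\delta\text{ and }|x|\le3\ell,\\[3pt] \dfrac{C\Lambda}{s^2/\ell^2+\ell}+\mu&\text{if }\delta\le s\le\tau-\delta .\end{cases}
\]
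\end{lemma}

\begin{proof}
\emph{Step 1: The coefficient at the focus.} Let $|s|\le\delta$. For $j\ne n$ we have $\gamma_j\le K$, and $\zeta\gamma\le K$ by \eqref{e:gamma}. So \eqref{e:sandwich} gives
\[
\big|\bar a[f]-\bar a[p_n]\big|\le\tr\bar a\big[|f-p_n|\big]\le K .
\]
Together with \eqref{e:hole}, this proves the first bound of the lemma. By \eqref{e:weightbounds} we also have $|\nabla_v\bar a[p_n]|\le K\lambda_n/U\le K$. Setting $\mathsf a(t,x)=\bar a[p_n](t,x,0)$, we conclude that
\begin{equation}\label{e:frozen}
\big|\bar a[f]-\mathsf a\big|\le K\vv,\qquad|\mathsf a|+|\nabla_x\mathsf a|\le K\gamma_n .
\end{equation}
Let $\cA(t,x)=\int_{n\tau}^t\mathsf a\dd t'$. By \eqref{e:gamma}, $|\cA|+|\nabla_x\cA|\le K$. Integrating in polar coordinates $v=U\varrho e$ gives
\begin{equation}\label{e:D}
\cD(x):=\int_\R\mathsf a\dd t=\frac\kappa{4\pi}\int_{\mathbb S^2}\phi_n\big(|x\times e|\big)\Pi(e)\dd e,\qquad|\cA(t_n+\delta,x)-\cD(x)|\le K\delta .
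\end{equation}

\smallskip\noindent\emph{Step 2: The pulse acts as a heat flow.} For a symmetric matrix $S\ge0$, let $G_S$ be the centered Gaussian measure with covariance $2S$. Let $F=G_{\cA}*_vW$, so that $F=W$ at $s=-\delta$ and $\partial_tF=\tr(\mathsf aD_v^2F)$. Each derivative of $W$ gains a factor $(1+|x|+|v|)^{-1}$, and $\cA$, $\nabla_x\cA$ are bounded. Therefore
\[
F+\vv|\nabla_xF|+\vv^2|D_v^2F|\le KW .
\]
With \eqref{e:frozen}, this gives $|\cL F|+fF\le K\omega$. In view of \eqref{e:LOmega}, the function $P^++B_nF+\xi\omega$ is a supersolution for $|s|\le\delta$ if
\[
\xi(t)=K_2(t-n\tau)\exp\Big(K_2\int_{n\tau}^t(1+\gamma)\Big)
\]
and $K_2$ is large, independently of $U$. It lies above $f$ at $t=n\tau$, by \eqref{e:sandwich} and \eqref{e:Bn}. Since $\xi\le K\delta$, comparison and \eqref{e:D} yield
\begin{equation}\label{e:heated}
f-P^+\le B_n\,G_{\cD(x)}*_vW+K\delta W\qquad\text{at }s=\delta .
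\end{equation}

\smallskip\noindent\emph{Step 3: Size of the heated gas.} Let $\Sigma(x)=\frac12\tr\cD(x)=\frac\kappa{4\pi}\int\phi_n(|x\times e|)\dd e$. Suppose $\Sigma(x)>0$; then $|x|>3\ell$. By axial symmetry, $x$ is an eigenvector of $\cD(x)$. Its eigenvalue is $\frac\kappa{4\pi}\int\phi_n\,|\hat x\times e|^2\dd e$, which lies in $[9\ell^2\Sigma/|x|^2,\Sigma]$. The other two eigenvalues are equal, so they lie in $[\Sigma/2,\Sigma]$. Thus $G_{\cD(x)}$ has a density, and
\[
G_{\cD(x)}(w)\le C\frac{|x|}\ell\,\Sigma^{-3/2}e^{-|w|^2/(4\Sigma)}\le C\frac{|x|}\ell\min\big\{\Sigma^{-3/2},|w|^{-3}\big\}.
\]
If $|x|\ge8\ell$, then $\phi_n(|x\times e|)=1$ whenever $|\hat x\times e|/\min\{1,|x|^{-1}\}\in[\frac12,1]$. In that case $\Sigma\ge\kappa\langle x\rangle^{-2}/C$. Since $\int W\dd v\le C\langle x\rangle^{-7}$, we find
\[
G_{\cD}*_vW\le\frac C{\ell\kappa^{3/2}|x|^3}\ \text{ for }|x|\ge8\ell,\qquad G_{\cD}*_vW\le\frac C{\ell|v|^3}\ \text{ for }|v|\ge1 .
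\]
For the second bound, split the convolution at $|w|=|v|/2$; it is trivial when $\Sigma(x)=0$. By \eqref{e:parameters}, $CB_n\le\ell^{-1/2}$ and $\kappa^{-3/2}=\ell^6$. So $B_nG_{\cD}*_vW$ is at most $(|x|/\ell)^{-3}$ in the first region and at most $(\sqrt\ell\,|v|)^{-3}$ in the second. We also know that $f-P^+\le\Lambda$. For large $U$, \eqref{e:heated} therefore gives
\[
f-P^+\le C\Lambda\big(1+|x|^2/\ell^2+\ell|v|^2\big)^{-3/2}\qquad\text{at }s=\delta .
\]

\smallskip\noindent\emph{Step 4: Expansion.} Let $\Theta=(1+|x-sv|^2/\ell^2+\ell|v|^2)^{-3/2}$, for which $\lambda^{-2}=s^2/\ell^2+\ell$. Once $\delta\le\ell^{3/2}$, Step 3 says that $f\le P^++C\Lambda\Theta$ at $s=\delta$. The interval $\delta\le s\le\tau-\delta$ is at distance at least $\delta$ from every $t_j$. So the integral of $\mu$ over it is at most $K\delta$. Since $\Lambda\tau\le1$, Lemma \ref{l:propagate} gives $f\le P^++C\Lambda\Theta$ on this whole interval when $U$ is large. The second bound of the lemma now follows from \eqref{e:weightbounds}.
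\end{proof}

\subsection{Growth at the center}

\begin{lemma}\label{l:gain}
Let $U$ be large. If $f(n\tau,x,v)\ge A_n$ for $|x|,|v|\le r_n$, then $f((n+1)\tau,x,v)\ge A_{n+1}$ for $|x|,|v|\le r_{n+1}$.
\end{lemma}

\begin{proof}
Write $A=A_n$ and $r=r_n$, and let
\[
q=\frac{|x-sv|^2}{\ell^2}+\frac{|v|^2}{r^2},\qquad\nu=\frac{s^2}{\ell^2}+\frac1{r^2}.
\]
Then $(\partial_t+v\cdot\nabla_x)q=0$, $D_v^2q=2\nu I$, and $|\nabla_vq|^2\le4\nu q$. The set $\{q<1\}$ lies in $\{|x|<2\}$. For $|s|\le\delta$ it lies in $\{|x|\le2\ell,\ |v|\le r\}$. So Lemma \ref{l:cut} provides a function $\alpha(t)$ with $\tr\bar a[f]\le\alpha$ on $\{q<1\}$. Let $\beta(t)=6\int_{n\tau}^t\nu\alpha$. On $\{q<1\}$,
\[
\cL\big[(q+\beta)^2\big]\ge2(q+\beta)(\beta'-2\nu\alpha)-8\nu\alpha q\ge0 .
\]
Moreover, since $\ell\le r^4\tau^2$, for large $U$ we have
\[
\beta\le K\delta+C\Lambda\int_0^\tau\frac{s^2/\ell^2+r^{-2}}{s^2/\ell^2+\ell}\dd s\le K\delta+C\Lambda\big(\tau+r^{-2}\ell^{1/2}\big)\le C\Lambda\tau .
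\]

Now let $b(t)=A/(1-A(t-n\tau))$, so that $b'=b^2$ and $A\le b\le2A$. Define
\[
\underline f=b-A^{-1}b^2(q+\beta)^2 .
\]
Where $\underline f>0$ we have $q<1$, and there
\[
\cL\underline f\le b^2-2A^{-1}b^3(q+\beta)^2\le\underline f^{\,2}.
\]
At $t=n\tau$, $\underline f\le A\mathbf 1_{\{q<1\}}\le f$. The difference $u=\underline f-f$ satisfies $\cL u\le\underline f^{\,2}-f^2\le4\Lambda u$ wherever $u>0$. We apply Lemma \ref{l:comparison} first for $|s|\le\delta$ and then for $s\ge\delta$, and conclude that $f\ge\underline f$.

At $t=(n+1)\tau$ and $|x|,|v|\le r_{n+1}=\ell\tau$, we have $q\le5\tau^2\le\tau$. Hence
\[
f\ge\frac A{1-A\tau}\big(1-C\Lambda^2\tau^2\big)\ge A_{n+1},
\]
provided $C_0\ge C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Fix $U$ so large that Lemmas \ref{l:free}--\ref{l:gain} hold for all $n<N$. Since $f_{in}\ge f_0$, the hypothesis of Lemma \ref{l:gain} holds for $n=0$. By induction $f(T,0,0)\ge A_N$, and \eqref{e:An} gives the first conclusion. The second follows from \eqref{e:sandwich}, now that $U$ is fixed.
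\end{proof}

\section{Norm inflation and blow-up}\label{s:app}

We first record that the amplification is unaffected by gas that starts far away.

\begin{lemma}\label{l:local}
Let $T$, $\eps$, and $\varphi$ be as in Proposition \ref{p:main}, and let $V\ge1$. There is $D>0$ such that every solution on $[0,1)$ with $f_{in}\le\mathbf 1_{\{|v|\le V\}}$, and with $f_{in}=\varphi$ for $|x|\le D$, satisfies $1/f(T,0,0)\le1-T+\eps$.
\end{lemma}

\begin{proof}
Let $D=2R$, where $R\ge R_0$ is so large that $\varphi=0$ for $|x|\ge R/2$. Lemma \ref{l:isolate}, with $\cO=\R^3$, $\eta=0$, and $\Lambda=1/(1-T)$, gives $f\le C(T,V)R^{-1}\vv^{-10}$ for $|x|=R$ and $t\le T$. For large $R$, Proposition \ref{p:main} applies with $Z=1$ and $\cO=B_R$.
\end{proof}

We will also use the following elementary bound. If $0\le h(v)\le B\langle v/\sigma\rangle^{-10}$ with $B\ge1$ and $\sigma\le1$, then
\begin{equation}\label{e:hydro}
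\int\big(1+|v|^2+|\log h|\big)h\dd v\le CB^2\sigma^3,\qquad\|h\|_{L^p}\le CB\sigma^{3/p}\quad(1\le p<\infty).
\end{equation}
Here we used $h|\log h|\le C(h^{1/2}+h^2)$.

\begin{proof}[Proof of Theorem \ref{t:amplify}]
Take $\varphi$ from Proposition \ref{p:main}, with an error parameter so small that its conclusion implies $f(T,0,0)\ge1/(1-T)-\eps$. Let $f_{in}(x,v)=\varphi(x/\theta,v/\theta)$, and take $\theta$ so small that the support lies in $\{|x|,|v|\le\sigma\}$, for a given $\sigma\le\min\{\eps,1\}$. By \eqref{e:scaling} and Lemma \ref{l:local}, the lower bound on $f(T,0,0)$ holds. Lemma \ref{l:propagate} with $g=0$ gives $f\le C(T)\langle v/\sigma\rangle^{-10}$ up to time $T$. The hydrodynamic bound follows from \eqref{e:hydro} if $\sigma$ is small.

On the torus, use the periodic extension of $f_{in}$. After rescaling, the other copies of $\varphi$ are at distance of order $1/\theta$ from the origin and have the same velocity support. So Lemma \ref{l:local} still applies when $\theta$ is small.
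\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blowup}]
\emph{Step 1: The data.} For $j\ge1$, let $\varphi_j$ be given by Proposition \ref{p:main} with $T=T_j=1-2^{-j}$ and error $2^{-j}$. Set
\[
\alpha_j=\max\Big\{T_j,\ \max_{i\le j}\|\varphi_i\|_{L^\infty}\Big\}\in[\tfrac12,1),\qquad\Lambda_j=\frac1{1-\alpha_j}.
\]
Then $\Lambda_j$ is nondecreasing and tends to infinity. Let $\psi_j(x,v)=\varphi_j(x/\theta_j,v/\theta_j)$, with $\theta_j\le1$ so small that $\theta_j^{1/j}\|\varphi_j\|_{H^3}\le2^{-j}$ and $\psi_j$ is supported in $\{|x|,|v|\le\sigma_j\}$, where
\[
\sigma_j=c\min\{\eps,1\}\,e^{-j\Lambda_j/c}
\]
and $c>0$ is a small universal constant. By \eqref{e:scaling} and Lemma \ref{l:local} with $V=1/\theta_j$, there is $D_j$ with the following property. If $f_{in}\le\mathbf 1_{\{|v|\le1\}}$ and $f_{in}=\psi_j(x-x_j,v)$ for $|x-x_j|\le D_j$, then
\begin{equation}\label{e:peak}
1/f(T_j,x_j,0)\le1-T_j+2^{-j}.
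\end{equation}

Let $\bar C_j$ be the constant $C(\Lambda_j,1)$ of Lemma \ref{l:isolate}. Choose $\eta_j\in(0,\frac12]$, and then $d_j>0$, such that
\[
\eta_j\le\min\{\sigma_j,\sigma_{j+1}\}^{10},\qquad\bar C_{j+1}\big(\eta_{j+1}+d_j^{-1}\big)\le\eta_j .
\]
Finally, choose points and radii with $0=|x_1|<R_1<|x_2|<R_2<\cdots\to\infty$, so widely spaced that two conditions hold. The balls $B_{D_j+1}(x_j)$ are disjoint, and each sphere $\{|x|=R_j\}$ is at distance at least $d_j+1$ from every $x_i$. Define
\[
f_{in}(x,v)=\sum_{j\ge1}\psi_j(x-x_j,v).
\]
This function is smooth and integrable, and $0\le f_{in}\le\mathbf 1_{\{|v|\le1\}}$. It lies in $H^s$ for $0\le s<3$, because $\|\psi_j\|_{H^s}\le\theta_j^{3-s}\|\varphi_j\|_{H^3}\le2^{-j}$ for large $j$. By Theorem \ref{t:known} and \eqref{e:riccati}, there is a solution on $[0,1)$. Let $f$ be any such solution.

\smallskip\noindent\emph{Step 2: The blow-up rate.} Fix $t<1$ and take $j$ with $T_j>t$. By \eqref{e:localriccati} started at time $t$, and by \eqref{e:peak},
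\[
\frac1{\|f(t)\|_{L^\infty}}\le\frac1{\|f(T_j)\|_{L^\infty}}+T_j-t\le1-t+2^{-j}.
\]
Letting $j\to\infty$ and recalling \eqref{e:riccati}, we get $\|f(t)\|_{L^\infty}=1/(1-t)$.

\smallskip\noindent\emph{Step 3: The pieces stay separate.} Fix $T'<1$. We claim that for all $j$,
\begin{equation}\label{e:moat}
f\le\eta_j\vv^{-10}\qquad\text{for }|x|=R_j,\ t\le T'.
\end{equation}
If $j$ is large, then $f\le\Lambda_{j+1}$ everywhere up to time $T'$, and \eqref{e:moat} follows from Lemma \ref{l:isolate} with $\cO=\R^3$. Now suppose \eqref{e:moat} holds for $j+1$, and take $\cO=B_{R_{j+1}}$. On the boundary of the corresponding cylinder we have $f\le\alpha_{j+1}$, so $f\le\Lambda_{j+1}$ inside it by \eqref{e:localriccati}. Lemma \ref{l:isolate} then gives \eqref{e:moat} for $j$. This proves the claim by downward induction. The same argument shows that $f\le\Lambda_j$ for $|x|\le R_j$ and $t\le T'$. Since $T'$ is arbitrary, $f$ is bounded on $[0,1)\times B_{R_j}\times\R^3$.

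\smallskip\noindent\emph{Step 4: Hydrodynamic bounds.} Let $\cO$ be the shell $\{R_{j-1}<|x|<R_j\}$, or the ball $B_{R_1}$ if $j=1$. On the boundary of the corresponding cylinder, $f\le2^5\langle v/\sigma_j\rangle^{-10}$, by \eqref{e:moat} and the choice of $\eta_{j-1}$ and $\eta_j$. Lemma \ref{l:propagate} gives
\[
f\le Ce^{C\Lambda_j}\langle v/\sigma_j\rangle^{-10}\qquad\text{on }[0,1)\times\overline\cO\times\R^3 .
\]
The remaining assertions follow from \eqref{e:hydro} and the definition of $\sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:maxwell}]
Choose $T_0<1$, and $\varphi$ from Proposition \ref{p:main}, so that its conclusion implies $f(T_0,0,0)\ge\Gamma$. Fix $\vartheta$ with $2<\vartheta<3/p$. For large $Z$, let $a=Z^{-\vartheta}$ and $g(v)=a\cM(v/Z)$. Then $g\le\eps_0\Omega_0$ and $\varphi+g\le1$. Let $f$ be a solution with $f_{in}=\varphi+g$. Proposition \ref{p:main} with $\cO=\R^3$ gives $f(T_0,0,0)\ge\Gamma$, and $\tr\bar a[f]\le K$ up to time $T_0$. In this proof, $K$ depends on $\varphi$ and $T_0$ but not on $Z$.

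Since $g$ is a steady state, $u=f-g$ satisfies
\[
\cL u=(f+g)u+\tr\big(\bar a[u]D_v^2g\big),\qquad u(0)=\varphi .
\]
Let $\varrho=\vv^{-10}+a\Omega_0$. Then $\tr\bar a[\varrho]\le C$, $|D_v^2g|\le C\varrho$, and $|\cL\varrho|\le K\varrho$. The quantity $Y(t)=\sup_{t'\le t}\|u(t')/\varrho\|_{L^\infty}$ is finite, and $|\cL u|\le KY\varrho$. By Lemma \ref{l:comparison},
\[
Y(t+\tau)\le e^{K\tau}\big(Y(t)+K\tau Y(t+\tau)\big).
\]
Iterating this with a small fixed $\tau$ gives $|u|\le K\varrho$ up to time $T_0$.

By \eqref{e:scaling}, $\tilde f(t,x,v)=a^{-1}f(t/a,Zx/a,Zv)$ is a solution. Its initial value is $\cM$ plus a nonnegative function in $C_c^\infty$, and is at most $1/a$. At time $T=aT_0$ we have $\tilde f(T,0,0)\ge\Gamma/a$. Up to that time,
\[
|\tilde f-\cM|\le K\big(Z^\vartheta\langle Zv\rangle^{-10}+Z^{-2}\vv^{-10}\big).
\]
Hence $\|\vv^2(\tilde f-\cM)\|_{L^1\cap L^p}\le K(Z^{\vartheta-3/p}+Z^{-2})$, which is at most $\eps$ for large $Z$.
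\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGJVY} J.~Bedrossian, J.~Chen, M.~P.~Gualdani, S.~Ji, V.~Vicol, and J.~Yang. Finite time singularities in the Landau equation with very hard potentials. arXiv:2602.05981.

\bibitem{BGS} J.~Bedrossian, M.~P.~Gualdani, and S.~Snelson. Non-existence of some approximately self-similar singularities for the Landau, Vlasov--Poisson--Landau, and Boltzmann equations. \emph{Trans. Amer. Math. Soc.} 375, 2022.

\bibitem{BCP} J.~Ben-Artzi, S.~Calogero, and S.~Pankavich. Arbitrarily large solutions of the Vlasov--Poisson system. \emph{SIAM J. Math. Anal.} 50, 2018.

\bibitem{BL} J.~Bourgain and D.~Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. \emph{Invent. Math.} 201, 2015.

\bibitem{CGN} F.-U.~Caja-Lopez, M.~P.~Gualdani, and A.~Nota. The Landau equation: well-posedness and singularities of homoenergetic solutions. arXiv:2611.05236.

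\bibitem{CSS} S.~Cameron, L.~Silvestre, and S.~Snelson. Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35, 2018.

\bibitem{CL} S.~Chaturvedi and J.~Luk. Linear stability of traveling Maxwellians for Landau equation with very soft potentials. arXiv:2608.18407.

\bibitem{Chen} J.~Chen. Nearly self-similar blowup of the slightly perturbed homogeneous Landau equation with very soft potentials. Preprint, 2023.

\bibitem{GH} W.~Golding and C.~Henderson. On hydrodynamic implosions and the Landau--Coulomb equation. arXiv:2511.03033.

\bibitem{GH2} W.~Golding and C.~Henderson. Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation. arXiv:2608.31071.

\bibitem{GHS} W.~Golding, C.~Henderson, and L.~Silvestre. Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations. arXiv:2605.20426.

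\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19, 2019.

\bibitem{GS} N.~Guillen and L.~Silvestre. The Landau equation does not blow up. \emph{Acta Math.} 234, 2025.

\bibitem{Guo} Y.~Guo. The Landau equation in a periodic box. \emph{Comm. Math. Phys.} 231, 2002.

\bibitem{HS} C.~Henderson and S.~Snelson. $C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation. \emph{Arch. Ration. Mech. Anal.} 236, 2020.

\bibitem{HST1} C.~Henderson, S.~Snelson, and A.~Tarfulea. Local existence, lower mass bounds, and a new continuation criterion for the Landau equation. \emph{J. Differential Equations} 266, 2019.

\bibitem{HST2} C.~Henderson, S.~Snelson, and A.~Tarfulea. Local solutions of the Landau equation with rough, slowly decaying initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37, 2020.

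\bibitem{Hess} H.~F.~Hess. Evaporative cooling of magnetically trapped and compressed spin-polarized hydrogen. \emph{Phys. Rev. B} 34, 1986.

\bibitem{Li} X.~Li. Leafwise thermalization near vacuum for the inhomogeneous Landau equation with very soft and Coulomb potentials. arXiv:2611.18962.

\bibitem{Luk} J.~Luk. Stability of vacuum for the Landau equation with moderately soft potentials. \emph{Ann. PDE} 5, 2019.

\bibitem{RT} G.~Rein and L.~Taegert. Gravitational collapse and the Vlasov--Poisson system. \emph{Ann. Henri Poincar\'e} 17, 2016.

\bibitem{SS} S.~Snelson and C.~Solomon. A continuation criterion for the Landau equation with very soft and Coulomb potentials. arXiv:2309.15690.

\end{thebibliography}

\end{document}
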